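# A short proof of the Müller theorem for cotilting bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantese and Tonolo proved that a module is reflexive for the derived duality of a faithfully balanced 1-cotilting bimodule $U$ if and only if it is $U$-linearly compact, dense and 3-orthogonal. They deduced a description of the reflexive complexes. We give a short, self-contained proof of both statements. Linear compactness of reflexive modules comes from solving one system of linear equations in $U$. The converse comes from applying the cokernel of the biduality map to one extension by $U^n$.

## 1. Introduction

### The theorem

A module $U$ is *1-cotilting* if

- **(C1)** its injective dimension is at most 1;
- **(C2)** $\operatorname{Ext}^1(U^I,U)=0$ for every set $I$;
- **(C3)** $\operatorname{Hom}(M,U)=0=\operatorname{Ext}^1(M,U)$ implies $M=0$.

Throughout, $R$ and $S$ are arbitrary rings and ${}_RU_S$ is a bimodule that is 1-cotilting on both sides. It is *faithfully balanced* if $S=\operatorname{End}({}_RU)$ and $R=\operatorname{End}(U_S)$. A module is a left $R$-module or a right $S$-module. On either side, put
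$$\Delta=\operatorname{Hom}(-,U),\qquad \Gamma=\operatorname{Ext}^1(-,U),\qquad D=\mathbf R\operatorname{Hom}(-,U).$$
Let $\delta_M:M\to\Delta^2M$ be the evaluation map, and let $\eta_X:X\to D^2X$ be its counterpart in the unbounded derived category. A complex $X$ is *reflexive* if $\eta_X$ is an isomorphism. A module is *reflexive* if it is so as a complex in degree 0. This is called $\mathcal D$-reflexive in [MT13].

Put $tM=\ker\delta_M=\operatorname{Rej}_UM$ and $fM=M/tM$. Call $M$ *torsion* if $\Delta M=0$. Call it *torsionless* if $tM=0$, that is, if it embeds in a power of $U$. Following [MT13], a module $M$ is

- *$\ell$-orthogonal* if $\Gamma M,\dots,\Gamma^\ell M$ are torsion;
- *$\Delta$-dense* if, for every $h\in\Delta^2M$ and every finitely generated submodule $L\subseteq\Delta M$, some $x\in M$ satisfies $\varphi(x)=h(\varphi)$ for all $\varphi\in L$;
- *$U$-linearly compact* if $M\to\varprojlim M/K_\lambda$ is onto for every downward directed family of admissible submodules $K_\lambda$.

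Here we call $K\subseteq M$ *admissible* if $tM$ maps onto $t(M/K)$ and $K\cap tM$ is torsion and 2-orthogonal. An element of $\varprojlim M/K_\lambda$ is a compatible family of cosets. So $U$-linear compactness says that **every downward directed family of cosets of admissible submodules has a common point**.

**Theorem** (Mantese–Tonolo [MT13, Theorem 5.4 and Corollary 5.5]). *Let ${}_RU_S$ be a faithfully balanced 1-cotilting bimodule.*

**(A)** *A module is reflexive if and only if it is $U$-linearly compact, $\Delta$-dense and 3-orthogonal.*

**(B)** *A complex is reflexive if and only if all its cohomology modules have these three properties. The functors $D$ give a duality between such complexes over $R$ and over $S$.*

### Previous work

When $U$ is an injective cogenerator on both sides, (A) is Müller's theorem [Mü]. For cotilting bimodules, Colpi and Fuller [CpF] related reflexivity of torsionless modules to linear compactness. The torsionless case of (A) is [CbF, Proposition 5.3.7]. It follows from work of Mantese, Růžička and Tonolo [MRT] together with Bazzoni's theorem [Ba] that 1-cotilting modules are pure-injective. The reduction from complexes to their cohomology is [MT10, Corollary 3.6].

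The only proof of the full theorem that I know is the one in [MT13], which takes those results as input. The later paper [MM] applies this theory to artinian rings.

### What is new

The contribution is the proof, which is simpler in three respects.

1. **Necessity.** The compactness statement [MT13, Proposition 3.2] is proved there in three cases. It uses closure of the torsionless class under direct limits, the formula $\Gamma\varinjlim=\varprojlim\Gamma$, and $\varprojlim^1$. Lemma 2 below replaces this by one system of linear equations, with no case distinction.

2. **Sufficiency.** For torsion $N$, the proof in [MT13] approximates $\Gamma N$ by reflexive torsion submodules, introduces $\Gamma$-density, and dualizes repeatedly, up to $\Gamma^4$ (Lemmas 3.1 and 4.13, Proposition 4.15, Theorem 4.17). Lemma 3 below replaces this by one extension and the fact that a module which is both torsion and torsionless is zero.

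3. **Fewer ingredients.** The auxiliary notions of $\Delta$- and $\Gamma$-linear compactness are not needed, nor is the result that glues them [MT13, Proposition 5.2]. The torsionless case and the reduction to cohomology are proved here instead of quoted.

Beyond standard homological algebra we use only Bazzoni's theorem, which [MT13] also uses. We need it in its equational form.

**Bazzoni's theorem** [Ba]. *Let $U_S$ be 1-cotilting. Consider any system of equations $\sum_j x_js_{ij}=u_i$, where $s_{ij}\in S$, $u_i\in U$ and each sum is finite. If every finite subsystem has a solution in $U$, then so does the whole system.*

The same holds for ${}_RU$. For completeness, the appendix contains a proof.

## 2. Preliminaries

The facts in this section are known (see [To], [MT10], [MT13]). We include their proofs.

### Torsion and torsionless modules

By (C1), $\Gamma$ turns monomorphisms into epimorphisms. By (C2), it therefore vanishes on torsionless modules. These include $\Delta M$ and $fM$ for every $M$. Apply $\Delta$ to $0\to tM\to M\to fM\to0$. Since $\Delta fM=\Delta M$ and $\Gamma fM=0$, we get
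$$\Delta tM=0,\qquad \Gamma M\cong\Gamma tM .$$
Thus $tM$ is torsion, and it is $\ell$-orthogonal exactly when $M$ is. By (C3), $M$ is torsionless if and only if $\Gamma M=0$. In particular, projective modules are torsionless.

Torsionless modules are closed under submodules and products. Torsion modules are closed under quotients and extensions. Only $0$ is both torsion and torsionless.

### The double dual

The functor $\Delta$ is exact on short exact sequences of torsionless modules. It therefore sends acyclic complexes of torsionless modules to complexes of the same kind. Hence, on any complex of torsionless modules, $D$ and $\eta$ are computed by applying $\Delta$ and $\delta$ termwise. We have the usual adjunction identities
$$\Delta\delta_M\circ\delta_{\Delta M}=1,\qquad D\eta_X\circ\eta_{DX}=1. \tag{1}$$
If two terms of a short exact sequence are reflexive, so is the third, because $\eta$ is compatible with triangles.

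For a module $M$, define
$$EM=H^0D^2M,\qquad \varepsilon_M=H^0\eta_M:M\to EM,\qquad QM=\operatorname{coker}\varepsilon_M .$$

If $P$ is torsionless, then $D^2P=EP=\Delta^2P$ and $\varepsilon_P=\delta_P$ is injective. If $N$ is torsion, then $DN=(\Gamma N)[-1]$. So the cohomology of $D^2N$ consists of $\Delta\Gamma N$ in degree $-1$ and $EN=\Gamma^2N$ in degree $0$, naturally in $N$.

For general $M$, use the triangle $D^2tM\to D^2M\to D^2fM$. It shows that $D^2M$ has cohomology only in degrees $-1$ and $0$, that $H^{-1}D^2M=\Delta\Gamma M$, and that $0\to EtM\to EM\to EfM\to0$ is exact. Since $H^1D^2$ vanishes on modules, **$E$ is right exact, and hence so is $Q$.** The snake lemma gives
$$\ker\varepsilon_M=\ker\varepsilon_{tM},\qquad 0\to QtM\to QM\to QfM\to0\ \text{ is exact}. \tag{2}$$
Moreover,
$$M\text{ is reflexive}\iff \Delta\Gamma M=0,\ \ \ker\varepsilon_M=0,\ \ QM=0. \tag{3}$$
By (2) and (3), **$M$ is reflexive if and only if $tM$ and $fM$ are.**

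The identities (1) have three consequences.

**Lemma 1.** *Let $P$ be torsionless and $N$ torsion.*

(a) *$QP$ is torsionless.*

(b) *$\varepsilon_{\Gamma N}$ is injective, and $N$ is reflexive if and only if $\Gamma N$ is.*

(c) *If $N$ is 3-orthogonal, then $\varepsilon_N$ is injective.*

*Proof.* (a) In the exact sequence $\Delta^3P\to\Delta P\to\Gamma QP\to\Gamma\Delta^2P=0$, the first map is onto by (1). So $\Gamma QP=0$.

(b) Recall that $DN=(\Gamma N)[-1]$. By (1), $\eta_{\Gamma N}$ is a split monomorphism, and it is invertible exactly when $D\eta_N$ is. It remains to show that the cone $C$ of $\eta_N$ vanishes if $DC=0$.

The cohomology of $C$ consists of $A=H^{-1}C$ and $B=H^0C$. If $DC=0$, the triangle $A[1]\to C\to B$ gives $DB\cong(DA)[-2]$. The left side has cohomology only in degrees $0,1$, and the right side only in degrees $2,3$. So both vanish, and $A=B=0$ by (C3).

(c) Since $\Delta\Gamma N=0$, the morphism $\eta_N$ is just $\varepsilon_N:N\to\Gamma^2N$. Let $A$ be its kernel and $I$ its image. By (1), the composite $\Gamma\varepsilon_N:\Gamma^3N\twoheadrightarrow\Gamma I\to\Gamma N$ is a split epimorphism. Hence $\Gamma I\to\Gamma N$ is one too. The exact sequence
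$$0\to\Delta A\to\Gamma I\to\Gamma N\to\Gamma A\to0$$
shows that $\Gamma A=0$ and that $\Delta A$ is a direct summand of $\Gamma I$. Thus the torsionless module $\Delta A$ is a quotient of the torsion module $\Gamma^3N$, and so is zero. By (C3), $A=0$. ∎

By symmetry, it suffices to prove (A) for a left $R$-module $M$.

## 3. The conditions are necessary

**Lemma 2.** *Suppose that $\varepsilon_M$ is bijective. Let $C_\lambda$ be cosets of submodules $K_\lambda\subseteq M$ for which $\varepsilon_{M/K_\lambda}$ is injective. If any finitely many $C_\lambda$ have a common point, then all of them do.*

*Proof.* Choose an epimorphism $\pi:P\to M$ with $P$ free. Put $P_\lambda=\pi^{-1}K_\lambda$, and let $r_\lambda:\Delta P\to\Delta P_\lambda$ be restriction. The map
$$\rho=\varepsilon_M^{-1}\circ E\pi:\Delta^2P\to M$$
is onto. Since $\varepsilon$ is natural and $\varepsilon_{M/K_\lambda}$ is injective, $\rho^{-1}K_\lambda$ is the kernel of $EP\to E(M/K_\lambda)$. By right exactness, this is the image of $\Delta^2P_\lambda\to\Delta^2P$. So, choosing $h_\lambda\in\rho^{-1}C_\lambda$, we have
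$$\rho^{-1}C_\lambda=\{h_\lambda+g\circ r_\lambda : g\in\Delta^2P_\lambda\}.$$

We must therefore find $S$-linear maps $h:\Delta P\to U$ and $g_\lambda:\Delta P_\lambda\to U$ such that
$$h(y)-g_\lambda(r_\lambda y)=h_\lambda(y)\qquad\text{for all }\lambda\text{ and all }y\in\Delta P .$$
Regard the values of $h$ and of the $g_\lambda$ as unknowns, and add the equations expressing $S$-linearity. This is a system of linear equations in $U_S$. A finite subsystem involves only finitely many $\lambda$, so it is solvable by hypothesis. By Bazzoni's theorem the whole system is solvable, and then $\rho(h)\in\bigcap_\lambda C_\lambda$. ∎

**Proof of necessity in (A).** Let $M$ be reflexive, so that $fM$ and $tM$ are reflexive.

The map $\delta_M:M\to fM\cong\Delta^2M$ is onto, so $M$ is $\Delta$-dense.

By Lemma 1(b), $\Gamma M\cong\Gamma tM$ is reflexive. Iterating, every $\Gamma^iM$ is reflexive. By (3), $M$ is $\ell$-orthogonal for all $\ell$.

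Now let $K\subseteq M$ be admissible and put $T=K\cap tM$. The module $\Gamma T$ satisfies the three conditions in (3):

- $\Delta\Gamma^2T=0$, because $T$ is 2-orthogonal;
- $\varepsilon_{\Gamma T}$ is injective, by Lemma 1(b);
- $Q\Gamma T=0$, because $\Gamma T$ is a quotient of the reflexive module $\Gamma M$.

So $\Gamma T$ is reflexive, and by Lemma 1(b) so is $T$. Hence $t(M/K)\cong tM/T$ is reflexive, and $\varepsilon_{M/K}$ is injective by (2). Lemma 2 now shows that $M$ is $U$-linearly compact. ∎

## 4. The conditions are sufficient

Let $N$ be a torsion, 3-orthogonal left $R$-module. By Lemma 1(c), we may regard $N$ as a submodule of $EN=\Gamma^2N$. For a finitely generated submodule $F\subseteq\Gamma N$, put
$$V_F=\ker(\Gamma^2N\to\Gamma F).$$
The submodules $V_F$ decrease as $F$ grows.

**Lemma 3.** *For each $F$, we have $N+V_F=EN$, and $N\cap V_F$ is torsion and 2-orthogonal. Moreover, $\bigcap_FV_F=0$.*

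*Proof.* Generators $e_1,\dots,e_n$ of $F\subseteq\operatorname{Ext}^1_R(N,U)$ are the components of the class of an extension
$$0\to U^n\to Y\to N\to0 .$$
Let $g:tY\to N$ be the restriction of $Y\to N$. Since $\Delta U=S$, the connecting map $\Delta(U^n)\to\Gamma N$ has image $F$. Since $\Gamma(U^n)=0$ and $\Gamma Y\cong\Gamma tY$, the sequence
$$0\to F\to\Gamma N\xrightarrow{\ \Gamma g\ }\Gamma tY\to0$$
is exact. Applying $\Gamma$ gives $V_F=\operatorname{im}\Gamma^2g=\operatorname{im}Eg$.

*We claim that $Qg:QtY\to QN$ is bijective.* As $\Delta U=S$, the map $\delta_U$ is bijective, so $Q(U^n)=0$. Right exactness gives $QY\cong QN$. This module is torsion, being a quotient of $\Gamma^2N$. Its quotient $QfY$ is torsionless by Lemma 1(a), and is therefore zero. The claim follows from (2).

Surjectivity of $Qg$ says that $N+V_F=EN$. Injectivity says that any element of $EtY$ which $Eg$ maps into $N$ comes from $tY$. Hence $K=N\cap V_F$ equals $g(tY)$, and so is torsion.

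The module $\Gamma K$ is torsion, being a quotient of $\Gamma N$. The exact sequence $tY\to EtY\to QtY\to0$, with $QtY\cong QN$ torsion, shows that $EtY$ is torsion. So its quotient $EK=\Gamma^2K$ is torsion. Thus $K$ is 2-orthogonal.

Finally, an element of $\bigcap_FV_F$ is the class of an extension $0\to U\to Z\to\Gamma N\to0$ of $S$-modules that splits over every $F$. The values of a retraction $Z\to U$ are the solutions of a system of linear equations in $U_S$. A finite subsystem involves only elements in the preimage of some $F$, so it is solvable. By Bazzoni's theorem the extension splits. ∎

**Proof of sufficiency in (A).** Let $M$ be $U$-linearly compact, $\Delta$-dense and 3-orthogonal. Then $N=tM$ is torsion and 3-orthogonal. We show that $fM$ and $N$ are reflexive.

Let $h\in\Delta^2M$. For each finitely generated $L\subseteq\Delta M$, the set
$$\{x\in M:\varphi(x)=h(\varphi)\text{ for all }\varphi\in L\}$$
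is nonempty by density. It is a coset of $K_L=\bigcap_{\varphi\in L}\ker\varphi$. This submodule is admissible, since $M/K_L$ is torsionless and $K_L\cap tM=N$. These cosets are downward directed, so they have a common point $x$, and $h=\delta_M(x)$. Hence $fM\to\Delta^2fM=\Delta^2M$ is bijective, and $fM$ is reflexive.

Let $h\in EN$. By Lemma 3, each set $N\cap(h+V_F)$ is a coset of the torsion, 2-orthogonal submodule $K_F=N\cap V_F$. This submodule is admissible in $M$, because $K_F\subseteq tM$ gives $t(M/K_F)=tM/K_F$. These cosets are downward directed, so they have a common point $x\in N$. Then $h-x\in\bigcap_FV_F=0$. Hence $N=EN$, and $N$ is reflexive by (3). ∎

## 5. Complexes

**Proof of (B).** Represent a complex $X$ by a complex $P$ of torsionless modules, for example by a homotopically projective resolution with projective terms. The map $P\to\Delta^2P$ is injective, and its cokernel is the complex $QP$ obtained by applying $Q$ termwise. Therefore
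$$X\text{ is reflexive}\iff QP\text{ is acyclic}. \tag{4}$$

Let $B^i\subseteq Z^i\subseteq P^i$ be the boundaries and cycles, and let $u_i:QB^i\to QZ^i$ be the induced map. On torsionless modules, $\Delta^2$ preserves short exact sequences and $\delta$ is injective. By the snake lemma, $0\to QZ^i\to QP^i\to QB^{i+1}\to0$ is exact. The differential $d^i$ of $QP$ factors as
$$QP^i\twoheadrightarrow QB^{i+1}\xrightarrow{\ u_{i+1}\ }QZ^{i+1}\hookrightarrow QP^{i+1}.$$
Thus $\operatorname{im}d^{i-1}\subseteq QZ^i\subseteq\ker d^i$. The first inclusion is an equality exactly when $u_i$ is onto, and the second exactly when $u_{i+1}$ is injective. So $X$ is reflexive if and only if every $u_i$ is bijective.

Now apply (4) to the two-term complex $B^i\to Z^i$, which represents $H^iX$. It shows that $u_i$ is bijective if and only if $H^iX$ is reflexive. Together with (A), this proves the first assertion of (B).

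By (1), $D$ sends reflexive complexes to reflexive complexes. On these, $\eta:1\to D^2$ is an isomorphism on both sides. This is the required duality. ∎

**Remark.** Faithful balance was used only in Lemma 3, and for left modules only through $S=\operatorname{End}({}_RU)$. The statement of [MT13, Corollary 5.5] does not repeat this hypothesis of [MT13, Theorem 5.4], but it cannot be omitted. Let $S$ and $R$ be the rings of upper triangular $2\times2$ matrices over $\mathbb R$ and $\mathbb C$ respectively. Then $U=R$ is 1-cotilting on both sides. The non-projective simple left $R$-module $N$ is torsion and has the three properties in (A), but $\Gamma^2N\cong N\oplus N$.

## Appendix. Proof of Bazzoni's theorem

This is a condensed form of the known counting argument (see [Ba] and [Šť]), whose idea goes back to Hunter [Hu]. No novelty is claimed for it. It uses only the first paragraphs of Section 2, on torsionless modules.

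**Step 1.** *If $\lambda$ is an infinite cardinal and $X=\varinjlim_{\alpha<\lambda}X_\alpha$ with all $X_\alpha$ torsionless, then $\Gamma X=0$.*

Choose a cardinal $\kappa_0$ at least as large as $\lambda$, $|U|$ and every $|X_\alpha|$. Put $\kappa_{\alpha+1}=2^{\kappa_\alpha}$, take suprema at limit ordinals, and let $\kappa=\sup_{\alpha<\lambda}\kappa_\alpha$. Set
$$G_\alpha=\bigoplus_{s\subseteq\kappa_\alpha}X_\alpha,\qquad G=\prod_{\alpha<\lambda}G_\alpha .$$
Then $G$ is torsionless. Let $G'\subseteq G$ consist of the eventually zero sequences. At most $(2^{\kappa_\alpha})^\lambda=\kappa_{\alpha+1}$ sequences vanish from $\alpha$ on, so $|G'|\le\kappa$.

For $s\subseteq\kappa$, define a map $X\to G/G'$ as follows. Represent $x\in X$ by a compatible family $(x_\alpha)_{\alpha\ge\alpha_0}$, and put $x_\alpha$ in the summand of $G_\alpha$ indexed by $s\cap\kappa_\alpha$. This is well defined, since two such families eventually agree. Finitely many distinct sets $s$ have distinct intersections with $\kappa_\alpha$ for all large $\alpha$. So these maps together embed $\bigoplus_{s\subseteq\kappa}X$ in $G/G'$.

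Since $\Gamma G=0$, and by (C1), we obtain surjections
$$\Delta G'\twoheadrightarrow\Gamma(G/G')\twoheadrightarrow(\Gamma X)^{2^\kappa}.$$
But $|\Delta G'|\le|U|^\kappa\le2^\kappa$. By Cantor's theorem, $\Gamma X=0$.

**Step 2.** Take a finitely solvable system and induct on the number $\lambda$ of its equations, which we may assume is infinite. Index the equations by the ordinals below $\lambda$. For each $\alpha<\lambda$, the equations of index less than $\alpha$ have a solution $(x_j^\alpha)_j$ in $U$, by induction. The sequences $(x_j^\alpha)_\alpha$ then solve the whole system in
$$W=\varinjlim_{\alpha<\lambda}U^{[\alpha,\lambda)},$$
where the transition maps are restrictions and $U$ is embedded diagonally.

The quotient $W/U$ is the direct limit of the torsionless modules $U^{[\alpha,\lambda)}/U\cong U^{(\alpha,\lambda)}$. By Step 1, $\Gamma(W/U)=0$, so there is a retraction $W\to U$. It carries the solution into $U$. ∎

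## Sources of the ideas

Intersecting cosets to prove that a biduality map is onto is the classical method of [Mü]; see [CpF] for the cotilting setting. The extension in Lemma 3 is the dual form of Bongartz's construction [Bo], which [MT13, Lemma 4.10] uses for a different purpose. Encoding an intersection of cosets as a linear system, as in Lemma 2, is a standard technique for algebraically compact modules.
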